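\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\bN{\mathbb{N}}
\def\Nd{\mathbb{N}_\partial}
\def\Nb{\overline{\mathbb{N}}_\partial}
\def\Pm{\Phi^{\mathrm{min}}}

\begin{document}

\title[Exact criteria and rates for birth-death processes]{Exact criteria and rates for the approximation of birth-death processes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An explosive birth-death process is specified by its density matrix and by boundary parameters $(\gamma,\beta,\nu)$. Li gave a sufficient condition on these parameters for weak convergence, in the Skorohod topology, to a Feller limit. We find the necessary and sufficient condition for arbitrary limits, and we extend it to sequences whose birth and death rates also vary. Whenever weak convergence holds, the processes can be coupled so as to converge almost surely and locally uniformly. This is deduced from a criterion valid for all Markov chains with stable states. For a fixed density matrix we obtain the exact rate of convergence: a total variation distance between paths is comparable to the $\ell^1$ distance between two explicit probability vectors, which in the honest case are the stationary distributions. Finally, we answer a question of Li by proving that Wang's approximation converges almost surely in the Skorohod topology.
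\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A birth-death density matrix $Q$ prescribes the motion of a Markov chain on $\bN$ only until the chain reaches $\infty$. If this happens in finite time, there are many ways to continue. By the work of Feller \cite{F59} and Yang (see \cite[Chapter 7]{WY92}), the resulting \emph{$Q$-processes} are indexed by triples $(\gamma,\beta,\nu)$, which govern killing at $\infty$, reflection at $\infty$, and jumps from $\infty$ into $\bN$. Li \cite{L23} showed that each of them has c\`adl\`ag paths in a compactification $\Nb$, and is either a Doob process or a Feller process. Doob processes are elementary, while the paths of the others may be very complicated. It is therefore natural to approximate one $Q$-process by others.

The closest earlier result is the main theorem of Li \cite[Theorem 5.7]{L24}. There $Q$ is fixed, and it is assumed that
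\begin{equation}\label{eq:Li}
\gamma^{(n)}\to\gamma,\quad \beta^{(n)}\to\beta,\quad \nu^{(n)}_k\to\nu_k,\quad \nu^{(n)}(1-u_\alpha)\to\nu(1-u_\alpha),
\end{equation}
where $u_\alpha$ is the Laplace transform of the explosion time. If the limit is a Feller process and the initial distributions converge without loss of mass to $\infty$, then the laws converge weakly in the Skorohod topology. Condition \eqref{eq:Li} is not necessary. It fails for Wang's approximation when $\beta>0$, a case treated separately in \cite[Theorem 6.1]{L24}. Doob limits are not covered, and whether Wang's approximation converges almost surely in the Skorohod topology is left open in \cite[\S6.2]{L24}.

Several other works are related. For non-explosive jump processes, convergence criteria were given by Xia \cite{X92}. Stone \cite{S63} derived limit theorems from the convergence of speed measures. Lambert and Simatos \cite{LS14} and Yano \cite{Y15} gave sufficient conditions for the convergence of regenerative processes in terms of their excursions. Observing a chain through finite sets of states is a classical device, see Freedman \cite{Fr71b}, and it underlies the weaker topology of Landim \cite{La15}. More recently, Li and Wang \cite{LW26a,LW26b} approximated Feller's Brownian motions by random walks.

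Our first aim is to replace \eqref{eq:Li} by an exact condition. Normalize the triples by
\[
\gamma+\beta\mu(\bN)+\sum_k\nu_km_k=1,
\]
where $\mu$ is the speed measure and $m_k$ is the mean explosion time from $k$. Theorem~\ref{thm:fixed} states that the laws converge weakly \emph{if and only if} the initial distributions converge on $\Nb$ and
\[
\gamma^{(n)}\to\gamma,\qquad \nu^{(n)}_k\to\nu_k\quad\text{for every }k.
\]
No condition on $\beta^{(n)}$ is needed, and the limit may be any $Q$-process. In Theorem~\ref{thm:vary} we also let $Q$ vary, and again obtain an explicit necessary and sufficient condition.

The conclusion can be strengthened as well. In both theorems, weak convergence implies that the processes can be realized so as to converge almost surely and \emph{locally uniformly}, with no change of time. This follows from Theorem~\ref{thm:general}, which uses neither the Feller property nor the birth-death structure. It says that, for arbitrary Markov chains with stable states, each of these two modes of convergence is equivalent to the convergence of the density matrices and of one resolvent.

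Next we ask how fast the convergence is. To each triple we attach an explicit probability vector $\rho$, which is the stationary distribution when $\gamma=0$. Observe two $Q$-processes below a fixed level and at the terminal time. Theorem~\ref{thm:rate} bounds the total variation distance between the observations from above and from below by constant multiples of $\|\rho-\rho'\|$. This gives the exact order of the error for both schemes considered in \cite{L24} (Theorem~\ref{thm:schemes}). The question on Wang's approximation is answered affirmatively in Theorem~\ref{thm:Wang}. Our rates concern a fixed $Q$; when $Q$ varies we give a criterion only.

We follow the notation of \cite{L24} where possible. Objects attached to an approximating process carry the superscript ${}^{(n)}$, and those attached to a second process carry a prime. The mass of a positive measure is written $|\cdot|$, and $\|\cdot\|$ is the total variation norm, that is, the $\ell^1$ norm for vectors.

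\section{Preliminaries}

\subsection{State space and path space}

Let $\Nd:=\bN\cup\{\partial\}$ and $\Nb:=\Nd\cup\{\infty\}$. The metric $r$ on $\Nb$ is induced by the embedding $k\mapsto1/(k+1)$, $\infty\mapsto0$, $\partial\mapsto-1$ into $\mathbb R$. Let $D$ be the space of c\`adl\`ag paths in $\Nb$, with coordinate process $(X_t)$. Recall that $w_n\to w$ in the Skorohod topology if and only if there are increasing homeomorphisms $\Lambda_n$ of $[0,\infty)$ such that $\Lambda_n\to\mathrm{id}$ and $w_n\circ\Lambda_n\to w$ locally uniformly \cite[Chapter 3, Proposition 5.3]{EK86}. Weak convergence on $D$ always refers to this topology.

For $N\ge1$ put
\[
F_N:=\{0,\dots,N-1,\partial\},\qquad \sigma_N:=\inf\{t\ge0:X_t\in F_N\}.
\]
Let $\phi_N$ be the map that fixes the points of $F_N$ and sends all other points to $\infty$. Then $\phi_NX$ is a step function, and $\phi_Nx=\phi_Ny$ implies $r(x,y)\le1/(N+1)$.

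\begin{definition}
Probability measures $\bP^{(n)}$ on $D$ converge \emph{strongly} to $\bP$ if some probability space carries processes $X^{(n)}$ and $X$ with these laws such that, almost surely,
\[
\lim_{n\to\infty}\sup_{t\le T}r(X^{(n)}_t,X_t)=0\quad\text{for all }T>0.
\]
\end{definition}

The points of $\Nd$ are isolated. Hence the last condition means that, for all $N$ and $T$, the paths $\phi_NX^{(n)}$ and $\phi_NX$ coincide on $[0,T]$ for large $n$. Strong convergence therefore implies weak convergence, as well as convergence in total variation of the law of $(\phi_NX_t)_{t\le T}$.

\subsection{Stable chains}

A \emph{stable chain} is a standard honest transition matrix $(p_{ij}(t))$ on $\Nd$ whose density matrix $q_{ij}:=p'_{ij}(0)$ satisfies $q_i:=-q_{ii}<\infty$ for all $i$. The density matrix need not be conservative, and $\partial$ need not be absorbing. The resolvent is $\Phi_{ij}(\alpha):=\int_0^\infty e^{-\alpha t}p_{ij}(t)dt$.

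A \emph{law of the chain} is a probability measure $\bP$ on $D$ under which $(X_t)_{t>0}$ is Markov with this transition matrix and $\bP(X_t\in\Nd)=1$ for every $t>0$. We write
\[
U_\alpha(j):=\int_0^\infty e^{-\alpha t}\bP(X_t=j)dt .
\]
We use the following classical facts; see \cite[II.5--II.9 and II.15]{C67} or \cite[Chapter 7]{Fr71a}. For each $i\in\Nd$ there is a unique law $\bP_i$ of the chain with $X_0=i$. The strong Markov property holds at stopping times at which the chain is in $\Nd$. Under $\bP_i$, the first exit time $J$ from $i$ is exponential with rate $q_i$. If $q_i>0$, then $X_{J+\cdot}$ is independent of $J$, and its distribution $\bP_{i+}$ is a law of the chain. It satisfies
\begin{equation}\label{eq:exit}
\bP_{i+}(X_0=j)=\frac{q_{ij}}{q_i}\quad(j\ne i),\qquad (\alpha+q_i)\Phi_{ij}(\alpha)=\delta_{ij}+q_iU^{i+}_\alpha(j),
\end{equation}
where $U^{i+}_\alpha$ is formed with $\bP_{i+}$.

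\subsection{Birth-death processes}\label{sec:BD}

Let $Q$ have birth rates $b_k>0$ and death rates $a_k$, with $a_0=0$, $a_k>0$ for $k\ge1$, and $q_k=a_k+b_k$. A $Q$-process is a stable chain with this density matrix on $\bN$ and with $\partial$ absorbing. The speed measure and the scale function are
\[
\mu_0=1,\quad\mu_k=\frac{b_0\cdots b_{k-1}}{a_1\cdots a_k},\qquad c_0=0,\quad c_{k+1}-c_k=\frac1{2b_k\mu_k}.
\]
Let $c_\infty:=\lim_kc_k$, and let $\eta:=\inf\{t>0:X_{t-}=\infty\}$ be the first explosion time. If $Q$ is not explosive, the $Q$-process is unique.

Suppose that $Q$ is explosive, that is, $\infty$ is regular ($|\mu|<\infty$) or an exit ($|\mu|=\infty$). Put $s_k:=c_\infty-c_k<\infty$ and $u_\alpha(k):=\bE_ke^{-\alpha\eta}$. The minimal resolvent $\Pm(\alpha)$ on $\bN$ is $\mu$-symmetric, and $\alpha\Pm(\alpha)1=1-u_\alpha$. Its Green matrix and the mean explosion times are
\[
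G_{kj}:=\Pm_{kj}(0+)=2\mu_js_{k\vee j},\qquad m_k:=\bE_k\eta=\sum_jG_{kj}.
\]
We have $m_0<\infty$, $m_k\downarrow0$, $QG=GQ=-I$ and $\mu Q=0$. We extend these objects by setting $\Pm_{k\partial}=\Pm_{\infty j}=0$, $\Pm_{\partial j}(\alpha)=\delta_{\partial j}/\alpha$, $u_\alpha(\infty)=1$ and $u_\alpha(\partial)=0$. Then $u_\alpha$ and $\Pm_{\cdot j}(\alpha)$ are continuous on $\Nb$.

By the Feller--Yang theorem (\cite[Chapter 7]{WY92}, \cite[Theorem B.1]{L23}), the $Q$-processes correspond bijectively to the triples $(\gamma,\beta,\nu)$ such that $\gamma,\beta\ge0$, $\nu$ is a measure on $\bN$, and
\begin{equation}\label{eq:norm}
\gamma+\beta|\mu|+\nu(m)=1.
\end{equation}
Here $0\cdot\infty=0$, so $\beta=0$ in the exit case. \emph{Unless stated otherwise, triples are normalized in this way.} The resolvent is
\begin{equation}\label{eq:res}
\Phi_{xj}(\alpha)=\Pm_{xj}(\alpha)+u_\alpha(x)\frac{\kappa_\alpha(j)}{\psi(\alpha)},\qquad x,j\in\Nd,
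\end{equation}
where
\begin{gather*}
\kappa_\alpha(j):=\sum_k\nu_k\Pm_{kj}(\alpha)+\beta\mu_ju_\alpha(j)\quad(j\in\bN),\qquad\kappa_\alpha(\partial):=\gamma/\alpha,\\
\psi(\alpha):=\alpha|\kappa_\alpha|=\gamma+\nu(1-u_\alpha)+\beta\alpha\mu(u_\alpha).
\end{gather*}

Put $\nu_\partial:=\gamma$. If $\beta=0$ and $z:=\sum_{x\in\Nd}\nu_x<\infty$, the process is a \emph{Doob process}: at each explosion it restarts at $x\in\Nd$ with probability $\nu_x/z$. We count the minimal process, for which $\nu(\bN)=0$, as a Doob process. Every other $Q$-process is a Feller process on $\Nb$ \cite[\S5]{L23}.

For a Feller $Q$-process, \eqref{eq:res} extends by continuity to $x=\infty$. The resolvent from $\infty$ then has full mass on $\Nd$, so the Markov property shows that $\bP_\infty$ is a law of the chain. An \emph{initial distribution} is a probability measure $\lambda$ on $\Nb$, with $\lambda(\{\infty\})=0$ if the process is a Doob process. This is no restriction, since a Doob process started at $\infty$ branches at once into $\Nd$. We write $\bP_\lambda:=\int\bP_x\lambda(dx)$.

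\section{Convergence of stable chains}

In this section $X^{(n)}$ and $X$ are arbitrary stable chains. We consider the condition
\begin{equation}\label{eq:A}
q^{(n)}_{ij}\to q_{ij},\qquad\Phi^{(n)}_{ij}(1)\to\Phi_{ij}(1),\qquad i,j\in\Nd,
\end{equation}
and, for laws $\bP^{(n)}$ and $\bP$ of these chains, the condition
\begin{equation}\label{eq:B}
\bP^{(n)}(X_0=j)\to\bP(X_0=j),\qquad U^{(n)}_1(j)\to U_1(j),\qquad j\in\Nd.
\end{equation}
For $j\in F_N$, define the measure $H_{N,j}(dt):=\bP(\sigma_N\in dt,X_{\sigma_N}=j)$ on $[0,\infty)$. The first lemma uses the exponential holding times to turn vague convergence of these measures into convergence of densities.

\begin{lemma}\label{lem:hit}
Assume \eqref{eq:A} and \eqref{eq:B}, and fix $N$ and $j\in F_N$. On $(0,\infty)$ the measures $H^{(n)}_{N,j}$ and $H_{N,j}$ have densities $h^{(n)}$ and $h$, and $\liminf_nh^{(n)}\ge h$ a.e. Moreover, $H^{(n)}_{N,j}([0,t])\to H_{N,j}([0,t])$ for all $t\ge0$.
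\end{lemma}

\begin{proof}
The vector $U_1$ and the rows of $\Phi(1)$ are probability vectors. By Scheff\'e's lemma, their pointwise convergence is convergence in $\ell^1$. The resolvent equation gives
\[
U_\alpha=\sum_{l\ge0}(1-\alpha)^lU_1\Phi(1)^l,\qquad0<\alpha<2.
\]
Hence $U^{(n)}_\alpha\to U_\alpha$, and likewise $\Phi^{(n)}_{ik}(\alpha)\to\Phi_{ik}(\alpha)$, for $0<\alpha<2$.

Denote Laplace transforms by a hat. The strong Markov property at $\sigma_N$ yields
\[
U_\alpha(l)=\sum_{k\in F_N}\widehat H_{N,k}(\alpha)\Phi_{kl}(\alpha),\qquad l\in F_N.
\]
Inserting the same identity for $\bP_{i+}$ into \eqref{eq:exit} exhibits a left inverse of the finite matrix $(\Phi_{kl}(\alpha))_{k,l\in F_N}$; the rows with $q_i=0$ are trivial. Consequently $\widehat H^{(n)}_{N,j}(\alpha)\to\widehat H_{N,j}(\alpha)$ for $0<\alpha<2$. Thus $H^{(n)}_{N,j}\to H_{N,j}$ vaguely on $[0,\infty)$, for every $N$.

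For $M>N$, the measure $A_M:=H_{N,j}-H_{M,j}$ is the distribution of $\sigma_N$ on the event $\{\sigma_M<\sigma_N<\infty,\ X_{\sigma_N}=j\}$. On this event the chain holds at some $k\in F_M\setminus F_N$ from time $\sigma_M$. So $A_M$ has a density of the form
\[
g_M(t)=\sum_{k\in F_M\setminus F_N}\int_{[0,t]}q_ke^{-q_k(t-s)}B_k(ds)
\]
with finite positive measures $B_k$. Let $K$ bound all $q_k$ and $q^{(n)}_k$ with $k\in F_M$. Then $e^{Kt}g_M(t)$ and $e^{Kt}g^{(n)}_M(t)$ are nondecreasing. Since $A^{(n)}_M\to A_M$ vaguely, it follows that $g^{(n)}_M\to g_M$ at all continuity points of $g_M$.

Almost surely $X_t\in\Nd$ for all rational $t>0$. On $\{\sigma_N>0\}$ we therefore have $\sigma_M<\sigma_N$ for large $M$. Hence $A_M$ increases to the restriction of $H_{N,j}$ to $(0,\infty)$, which has the density $h=\sup_Mg_M$. The same holds for each $n$, so $\liminf_nh^{(n)}\ge\sup_Mg_M=h$ a.e. The last assertion follows from vague convergence if $t>0$, and from \eqref{eq:B} if $t=0$.
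\end{proof}

The coupling at the end of the next proof is an instance of Thorisson's construction for convergence in density \cite{T16}.

\begin{lemma}\label{lem:strong}
Under \eqref{eq:A} and \eqref{eq:B}, $\bP^{(n)}$ converges strongly to $\bP$.
\end{lemma}

\begin{proof}
If $q_i>0$, then $\bP^{(n)}_{i+}$ and $\bP_{i+}$ satisfy \eqref{eq:B}, by \eqref{eq:exit}. So Lemma~\ref{lem:hit} applies to them as well. Denote the limiting densities by $h_j$ for $\bP$, and by $h^{i+}_j$ for $\bP_{i+}$.

Encode $Z_N:=(\phi_NX_t)_{t\le N}$ by its successive values and the lengths of its completed sojourns. By the strong Markov property, $Z_N$ has a density $f_N$ with respect to counting measure times Lebesgue measure. It is the product of the following factors, where $i,j\in F_N$:
\begin{itemize}
\item $\bP(X_0=i)$ if the initial value is $i$;
\item $e^{-q_it}$ for each sojourn of length $t$ at $i$, and $q_{ij}$ for each jump from $i$ to $j$;
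\item $q_ih^{i+}_j(t)$ for each sojourn of length $t$ at $\infty$ between $i$ and $j$, or $q_i\bP_{i+}(\sigma_N>t)$ if this sojourn is not completed;
\item $h_j(t)$ for an initial sojourn of length $t$ at $\infty$ followed by $j$, or $\bP(\sigma_N>N)$ if it is not completed.
\end{itemize}
A factor containing $q_i=0$ is read as $0$. By Lemma~\ref{lem:hit}, each factor is a.e.\ at most the lower limit of the corresponding factor for $\bP^{(n)}$. Hence the ratios $R_{n,N}:=(f^{(n)}_N/f_N)(Z_N)$ satisfy $\liminf_nR_{n,N}\ge1$, $\bP$-a.s.

Choose $n_1<n_2<\cdots$ such that
\[
\bP\Big(\inf_{n\ge n_N}R_{n,N}<1-1/N\Big)\le2^{-N}.
\]
Take $X$ with law $\bP$, and an independent uniform variable $\vartheta$ on $(0,1)$. Let $n_N\le n<n_{N+1}$. Put $Z^{(n)}:=Z_N$ if $\vartheta\le R_{n,N}$, and otherwise draw $Z^{(n)}$ from the density proportional to $(f^{(n)}_N-f_N)^+$. Then $Z^{(n)}$ has density $f^{(n)}_N$. Draw $X^{(n)}$ from the regular conditional distribution of $\bP^{(n)}$ given $Z_N=Z^{(n)}$.

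By the Borel--Cantelli lemma, almost surely $\vartheta\le R_{n,N}$ for all large $N$ and all $n\in[n_N,n_{N+1})$. For these $n$ we have $\sup_{t\le N}r(X^{(n)}_t,X_t)\le1/(N+1)$.
\end{proof}

\begin{theorem}\label{thm:general}
For stable chains $X^{(n)}$ and $X$, the following are equivalent:
\begin{itemize}
\item[(1)] Condition \eqref{eq:A} holds.
\item[(2)] $\bP^{(n)}_i\to\bP_i$ weakly for every $i\in\Nd$.
\item[(3)] $\bP^{(n)}_i\to\bP_i$ strongly for every $i\in\Nd$.
\end{itemize}
Moreover, weak convergence from one state $i$ implies weak convergence from each state $j$ with $q_{ij}>0$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:strong} shows that (1) implies (3), and (3) clearly implies (2).

Assume that $\bP^{(n)}_i\to\bP_i$ weakly. The functional $\int_0^\infty e^{-t}1_{\{j\}}(X_t)dt$ is bounded and continuous on $D$, so $\Phi^{(n)}_{ij}(1)\to\Phi_{ij}(1)$. Now let $j\ne i$ and $\Psi\in C_b(D)$. Since $i$ and $j$ are isolated, the functionals
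\[
e^{-J}\qquad\text{and}\qquad e^{-J}1_{\{X_J=j\}}\Psi(X_{J+\cdot}),
\]
read as $0$ if $J=\infty$, are continuous on the open and closed set $\{X_0=i\}$. Their expectations are $q_i/(1+q_i)$ and $q_{ij}\bE_j\Psi/(1+q_i)$. Taking $\Psi=1$ gives $q^{(n)}_i\to q_i$ and $q^{(n)}_{ij}\to q_{ij}$, so (2) implies (1). A general $\Psi$ gives the last assertion.
\end{proof}

\begin{remark}
Convergence of the resolvents alone is not enough. Let $X^{(n)}$ jump from $0$ to $n$ at rate $1$ and from $n$ to $1$ at rate $n$, all other states being absorbing. The resolvents converge to that of a chain with $q_{01}=1$, whereas $q^{(n)}_{01}=0$ for $n\ge2$. Stability cannot be dropped either, since a path in $D$ that starts at $i\in\Nd$ stays there for a positive time.
\end{remark}

\section{Convergence for a fixed density matrix}

In this section and the next, $Q$ is a fixed explosive birth-death matrix. To a triple we attach the vectors $\xi:=\kappa_1/\psi(1)$ and $\rho$ on $\Nd$, where
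\begin{equation}\label{eq:rho}
\rho_j:=\beta\mu_j+(\nu G)_j=\mu_j\Big(\beta+2\sum_k\nu_ks_{k\vee j}\Big)\quad(j\in\bN),\qquad\rho_\partial:=\gamma.
\end{equation}
Both are probability vectors, and $\nu=-\rho Q$ on $\bN$.

\begin{lemma}\label{lem:rho}
On $\bN$ we have
\begin{equation}\label{eq:kappa}
\kappa_\alpha=\rho\,(I-\alpha\Pm(\alpha)),\qquad\rho=\kappa_\alpha(I+\alpha G).
\end{equation}
Furthermore, $1/\psi(\alpha)\le\max\{1,m_0+1/\alpha\}$, and any two triples satisfy
\begin{equation}\label{eq:bilip}
\frac{\|\rho-\rho'\|}{2(1+m_0)}\le\|\xi-\xi'\|\le4(1+m_0)\|\rho-\rho'\|.
\end{equation}
\end{lemma}

\begin{proof}
The row sums of $G$ are at most $m_0$, and
\[
G-\Pm(\alpha)=\alpha G\Pm(\alpha)=\alpha\Pm(\alpha)G.
\]
Thus $I-\alpha\Pm(\alpha)$ and $I+\alpha G$ are mutually inverse operators on $\ell^1(\bN)$, with norms at most $2$ and $1+\alpha m_0$. By symmetry, $\mu_j-\alpha(\mu\Pm(\alpha))_j=\mu_ju_\alpha(j)$. This proves \eqref{eq:kappa}. It follows that
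\[
\psi(\alpha)=\gamma+\alpha\kappa_\alpha(\bN)\ge\gamma+\frac{\alpha(1-\gamma)}{1+\alpha m_0},
\]
which gives the bound on $1/\psi$.

For positive vectors $x,y$ we have $\|x/|x|-y/|y|\,\|\le2\|x-y\|/|x|$. Taking $x=\kappa_1$ and $y=\kappa'_1$ gives the right-hand inequality in \eqref{eq:bilip}. For the left-hand one, take for $x$ and $y$ the images of $\xi$ and $\xi'$ under the operator that acts as $I+G$ on $\bN$ and as the identity at $\partial$. Then $x/|x|=\rho$, $y/|y|=\rho'$ and $|x|\ge1$.
\end{proof}

If $\gamma=0$, then \eqref{eq:kappa} gives $\psi(\alpha)=\alpha\rho(u_\alpha)$, and \eqref{eq:res} gives $\alpha\rho\Phi(\alpha)=\rho$. So in this case $\rho$ is the stationary distribution.

It is also convenient to encode a triple by the probability measure $\theta$ on $\Nb$ with
\[
\theta(\{\partial\}):=\gamma,\qquad\theta(\{\infty\}):=\beta|\mu|,\qquad\theta(\{k\}):=\nu_km_k.
\]

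\begin{lemma}\label{lem:param}
The following are equivalent:
\begin{itemize}
\item[(a)] $\gamma^{(n)}\to\gamma$ and $\nu^{(n)}_k\to\nu_k$ for all $k\in\bN$.
\item[(b)] $\theta^{(n)}\to\theta$ weakly on $\Nb$.
\item[(c)] $\|\rho^{(n)}-\rho\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Probability measures on $\Nb$ converge weakly exactly when their masses at each point of $\Nd$ converge. So (a) and (b) are equivalent. Since $\nu=-\rho Q$, (c) implies (a).

For $j\in\bN$ we have $\rho_j=\theta(g_j)$, where $g_j(k):=G_{kj}/m_k$, $g_j(\infty):=\mu_j/|\mu|$ and $g_j(\partial):=0$. By monotone convergence,
\[
\frac{m_k}{s_k}=2\sum_l\mu_l\min\{1,s_l/s_k\}\longrightarrow2|\mu|\qquad(k\to\infty),
\]
so $g_j$ is continuous on $\Nb$. Hence (b) implies $\rho^{(n)}\to\rho$ pointwise, and Scheff\'e's lemma gives (c).
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $X^{(n)}$ and $X$ be arbitrary $Q$-processes, with initial distributions $\lambda^{(n)}$ and $\lambda\ne\delta_\partial$. The following are equivalent:
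\begin{itemize}
\item[(1)] $\bP^{(n)}_{\lambda^{(n)}}\to\bP_\lambda$ weakly.
\item[(2)] $\bP^{(n)}_{\lambda^{(n)}}\to\bP_\lambda$ strongly.
\item[(3)] $\lambda^{(n)}\to\lambda$ weakly on $\Nb$, $\gamma^{(n)}\to\gamma$, and $\nu^{(n)}_k\to\nu_k$ for all $k\in\bN$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:rho} and \ref{lem:param}, the condition on the triples in (3) is equivalent to $\xi^{(n)}\to\xi$. By \eqref{eq:res},
\begin{equation}\label{eq:U}
U^{(n)}_1(j)=\lambda^{(n)}\big(\Pm_{\cdot j}(1)\big)+\lambda^{(n)}(u_1)\,\xi^{(n)}_j,\qquad j\in\Nd,
\end{equation}
and the two integrands are continuous on $\Nb$. So (3) implies \eqref{eq:A} and \eqref{eq:B}, and Lemma~\ref{lem:strong} gives (2). Clearly (2) implies (1).

If (1) holds, then $\lambda^{(n)}\to\lambda$ because $X_0$ is continuous on $D$, and $U^{(n)}_1(j)\to U_1(j)$ as in the proof of Theorem~\ref{thm:general}. Since $\lambda(u_1)>0$, \eqref{eq:U} yields $\xi^{(n)}\to\xi$.
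\end{proof}

\begin{remark}
Under the hypotheses of Theorems 5.7 and 6.1 of \cite{L24}, the resolvents converge (see Lemma 5.3 and \S6.1 there). Hence $\xi^{(n)}\to\xi$, and both results are contained in Theorem~\ref{thm:fixed}.

The theorem also shows that $\theta\mapsto\bP_0$ is a homeomorphism onto the set of laws of $Q$-processes started at $0$. In the regular case $\theta$ ranges over all probability measures on $\Nb$, so this set of laws is compact. In the exit case $\theta$ ranges over those that do not charge $\infty$. For example, the Doob processes with $\theta^{(n)}=\delta_n$ converge to the reflecting process in the regular case, and to no $Q$-process in the exit case.
\end{remark}

\section{Rate of convergence}

Consider two $Q$-processes. Fix $N\ge1$ and a starting point $i\in\{0,\dots,N\}$. Let $\Delta_{N,T}$ be the total variation norm of the difference between the laws of
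\[
\big((\phi_NX_t)_{t\le T},\,X_T\big)
\]
under $\bP_i$ and $\bP'_i$. A maximal coupling achieves $\sup_{t\le T}r(X_t,X'_t)\le1/(N+1)$ outside an event of probability at most $\Delta_{N,T}/2$. Define
\[
\|\rho-\rho'\|_N:=|\gamma-\gamma'|+\sum_{k\in\bN}q_{k\wedge N}|\rho_k-\rho'_k|.
\]
This is at most $K_N\|\rho-\rho'\|$, where $K_N:=\max\{1,q_0,\dots,q_N\}$.

We first compare a single sojourn outside $F_N$ for two Doob processes. Write $\sigma:=\sigma_N$. For $k\ge N$ let $\chi_k(ds):=\bP_k(\eta\in ds,\ \eta\le\sigma)$, and let $\chi_x:=0$ for $x\in F_N$. These measures depend only on $Q$. Fix $\alpha>0$ and put
\[
\widehat\chi_x:=\int e^{-\alpha s}\chi_x(ds),\qquad\varkappa':=z'-\sum_x\nu'_x\widehat\chi_x .
\]
Note that $\varkappa'\ge\psi'(\alpha)>0$, where $\psi'$ is the function $\psi$ of the second process.

\begin{lemma}\label{lem:sojourn}
Suppose that both processes are Doob processes. For every $t\ge0$, the laws of $(\sigma\wedge t,X_{\sigma\wedge t})$ under $\bP_N$ and $\bP'_N$ differ in total variation norm by at most
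\[
2\Big(1+\frac\alpha{q_N}\Big)e^{\alpha t}\,\frac{\widehat\chi_N}{\varkappa'}\,\|\rho-\rho'\|_N .
\]
\end{lemma}

\begin{proof}
Let $g:[0,\infty)\times\Nd\to[-1,1]$ be measurable, and set
\[
V(t,x):=\bE_xg\big((t-\sigma)^+,X_{\sigma\wedge t}\big),\qquad W(t):=\frac1z\sum_{x\in\Nd}\nu_xV(t,x).
\]
Define $V'$ and $W'$ in the same way for the second process. It suffices to bound $|V'(t,N)-V(t,N)|$. Decomposing at $\eta$ gives
\begin{equation}\label{eq:V}
V(\cdot,x)=V^0(\cdot,x)+\chi_x*W,\qquad V'(\cdot,x)=V^0(\cdot,x)+\chi_x*W'.
\end{equation}
Here $V^0$ is the contribution of $\{\sigma<\eta\}\cup\{\eta>t\}$, which is the same for both processes.

Let a bar denote convolution in time with the density $q_Ne^{-q_Nt}$, and put $Y:=\overline{W'}-\overline W$. By \eqref{eq:V} and the definitions of $W$ and $W'$,
\begin{equation}\label{eq:renewal}
z'Y-\sum_x\nu'_x\,\chi_x*Y=\sum_x(\nu'_x-\nu_x)\big(\overline V(\cdot,x)-\overline W\big).
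\end{equation}
We claim that the right-hand side is bounded in absolute value by $2\|\rho-\rho'\|_N$.

Fix $t>0$ and let $v(k):=\overline V(t,k)-\overline W(t)$ for $k\in\bN$. Since $|\overline V|\le1$, we have $|Qv(k)|\le2q_k$. For $k\ge N$, decomposing at the first jump shows that $V(\cdot,k)$ is absolutely continuous with derivative $QV(\cdot,k)$. Integration by parts then gives
\[
|Qv(k)|=q_N\big|V(t,k)-e^{-q_Nt}V(0,k)-\overline V(t,k)\big|\le2q_N .
\]
Thus $|Qv(k)|\le2q_{k\wedge N}$ for all $k$.

As $k\to\infty$, we have $\bE_k\eta=m_k\to0$ and $\bP_k(\sigma<\eta)=s_k/s_{N-1}\to0$. Hence $\chi_k\to\delta_0$ weakly, and $V^0(s,k)\to0$ for $s>0$. Since $\overline W$ is continuous, \eqref{eq:V} shows that $v(k)\to0$. Now $v+GQv$ is annihilated by $Q$, so it is constant. It tends to $0$ at infinity, and therefore $v=-GQv$.

For Doob processes $\rho=\nu G$ on $\bN$. So the right-hand side of \eqref{eq:renewal} at time $t$ equals
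\[
-\sum_{k\in\bN}(\rho'_k-\rho_k)Qv(k)+(\gamma'-\gamma)\big(\overline V(t,\partial)-\overline W(t)\big),
\]
and the claim follows.

Let $M:=\sup_te^{-\alpha t}|Y(t)|$, which is finite. By \eqref{eq:renewal} and the claim, $\varkappa'M\le2\|\rho-\rho'\|_N$. Separating the first holding time at $N$, we can write $\chi_N=\overline{\chi}$ for a positive measure $\chi$ whose Laplace transform at $\alpha$ is $(1+\alpha/q_N)\widehat\chi_N$. By \eqref{eq:V},
\[
|V'(t,N)-V(t,N)|=|\chi*Y(t)|\le(1+\alpha/q_N)\,\widehat\chi_N\,e^{\alpha t}M .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rate}
For any two $Q$-processes, any $N\ge1$ and any $i\in\{0,\dots,N\}$,
\[
\frac{e^{-m_0}}{4(1+m_0)}\,\|\rho-\rho'\|\ \le\ \sup_{T>0}\frac{\Delta_{N,T}}{1+T}\ \le\ 4e(1+2m_0)\,\|\rho-\rho'\|_N .
\]
\end{theorem}

\begin{proof}
We begin with the lower bound. By \eqref{eq:res},
\[
u_1(i)\|\xi-\xi'\|=\sum_j|\Phi_{ij}(1)-\Phi'_{ij}(1)|\le\int_0^\infty e^{-T}\sum_j|p_{ij}(T)-p'_{ij}(T)|\,dT .
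\]
The last sum is at most $\Delta_{N,T}$, and $\int_0^\infty e^{-T}(1+T)dT=2$. It remains to use \eqref{eq:bilip} and Jensen's inequality $u_1(i)\ge e^{-m_0}$.

For the upper bound, suppose first that both processes are Doob processes. Take $\alpha:=1/(T+m_0)$. Then $\alpha\le q_N$, because a path from $0$ must hold at $N$ before exploding, so that $m_0\ge1/q_N$.

Let $\tau_1$ be the hitting time of $N$. Let $\tau_{l+1}$ be the first visit to $N$ after the first visit to $F_N$ that follows $\tau_l$. Let $\bP^l$ be the law that follows $\bP'_i$ up to $\tau_l$ and $\bP_N$ afterwards. Then $\bP^1=\bP_i$. Also $\bP^l$ agrees with $\bP'_i$ up to time $\tau_l$, and $\tau_l\to\infty$.

The two processes evolve in the same way while they are in $F_N$. So $\bP^l$ and $\bP^{l+1}$ differ only in the law of the sojourn outside $F_N$ that starts at $\tau_l$. Our observation depends on this sojourn only through $(\sigma\wedge t,X_{\sigma\wedge t})$ for the shifted path, with $t=T-\tau_l$. Summing over $l$ and applying Lemma~\ref{lem:sojourn}, we obtain
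\begin{equation}\label{eq:tele}
\Delta_{N,T}\le4e^{\alpha T}\|\rho-\rho'\|_N\ \frac{\widehat\chi_N}{\varkappa'}\ \bE'_i\sum_le^{-\alpha\tau_l}.
\end{equation}

To evaluate the right-hand side, let $\eta_1<\eta_2<\cdots$ be the explosion times. Summing geometric series gives
\[
\bE'_i\sum_ke^{-\alpha\eta_k}=\frac{z'u_\alpha(i)}{\psi'(\alpha)},\qquad\bE'_N\sum_{k:\,\eta_k\le\sigma}e^{-\alpha\eta_k}=\frac{z'\widehat\chi_N}{\varkappa'}.
\]
Each explosion occurs during, or at the end of, exactly one of the sojourns that start at the times $\tau_l$. Therefore
\[
\frac{\widehat\chi_N}{\varkappa'}\ \bE'_i\sum_le^{-\alpha\tau_l}=\frac{u_\alpha(i)}{\psi'(\alpha)}\le\max\{1,T+2m_0\},
\]
by Lemma~\ref{lem:rho}. Since $\alpha T\le1$, \eqref{eq:tele} gives the upper bound.

For general triples, approximate $\theta$ and $\theta'$ weakly by finitely supported probability measures on $\Nd$. These correspond to Doob processes. The vectors $\rho$ converge in $\ell^1$ by Lemma~\ref{lem:param}, and the laws converge strongly by Theorem~\ref{thm:fixed}. As $X_T\in\Nd$ a.s., the laws of our observation converge in total variation, and the bound passes to the limit.
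\end{proof}

\begin{remark}
The weights $q_k$ cannot be replaced by weights of smaller order. Let $1\le k\le N-2$. Take $\gamma=\beta=0$ and, before normalization,
\[
\nu=\delta_0+\frac{a_k\delta_{k-1}+b_k\delta_{k+1}}{q_k},\qquad\nu'=\delta_0+\delta_k .
\]
Then $\nu'G-\nu G=\delta_k/q_k$. So the unnormalized vectors differ only at $k$, and $\|\rho-\rho'\|\le2/(q_km_0)$. A jump of $\phi_NX$ from $\infty$ to $k$ is impossible under $\bP_i$. Under $\bP'_i$ it occurs by time $2m_0$ with probability at least $1/4$. Hence $\Delta_{N,2m_0}\ge\frac14m_0q_k\|\rho-\rho'\|$.
\end{remark}

\section{Convergence for varying density matrices}

We now allow the birth and death rates to vary, and the approximating matrices may have any boundary type. For an arbitrary birth-death process started at $0$, let
\[
\tau:=\inf\{t\ge J:X_t\in\{0,\partial\}\},\qquad\ell_j:=\int_0^\tau1_{\{j\}}(X_t)dt,\qquad S_N:=\sum_{j>N}\ell_j .
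\]
Define $\pi_j:=b_0\bE_0\ell_j$ for $j\in\bN$, and $\pi_\partial:=b_0\bP_0(\tau<\infty,X_\tau=\partial)$. These numbers are explicit.

\begin{lemma}\label{lem:pi}
If $Q$ is explosive, then
\[
\pi_j=\frac{\rho_j+2\gamma s_j\mu_j}{\rho_0+2\gamma c_\infty}\quad(j\in\bN),\qquad\pi_\partial=\frac\gamma{\rho_0+2\gamma c_\infty}.
\]
In particular, $\bE_0\tau=\sum_{j\in\bN}\pi_j/b_0<\infty$. If $Q$ is not explosive, then $\pi_j=\mu_j(1-c_j/c_\infty)$ and $\pi_\partial=0$.
\end{lemma}

\begin{proof}
Define the vector $y_\alpha$ on $\Nd$ by
\begin{equation}\label{eq:y}
y_\alpha(j):=\bE_0\int_0^\tau e^{-\alpha t}1_{\{j\}}(X_t)dt,\qquad y_\alpha(\partial):=\alpha^{-1}\bE_0[e^{-\alpha\tau};X_\tau=\partial].
\end{equation}
By the strong Markov property at $\tau$, the row $\Phi_{0\cdot}(\alpha)$ is proportional to $y_\alpha$. Since $y_\alpha(0)=1/(\alpha+b_0)$, we get
\[
\pi_j=\lim_{\alpha\downarrow0}\frac{\Phi_{0j}(\alpha)}{\Phi_{00}(\alpha)},\qquad\pi_\partial=\lim_{\alpha\downarrow0}\frac{\alpha\Phi_{0\partial}(\alpha)}{\Phi_{00}(\alpha)}.
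\]
In the explosive case, \eqref{eq:kappa} shows that $\kappa_\alpha(j)\to\rho_j$ and $\psi(\alpha)\to\gamma$. By \eqref{eq:res}, $\psi(\alpha)\Phi_{0j}(\alpha)\to\gamma G_{0j}+\rho_j$ and $\psi(\alpha)\alpha\Phi_{0\partial}(\alpha)\to\gamma$, which gives the formulas. In the non-explosive case, $\Phi_{0j}=\mu_j\Phi_{j0}$ by symmetry. Hence $\pi_j=\mu_j\bP_j(\sigma_1<\infty)=\mu_j(1-c_j/c_\infty)$.
\end{proof}

The next lemma estimates the time spent at high levels, up to universal constants.

\begin{lemma}\label{lem:tail}
Let $N\ge1$, $L>0$ and $M_{N,L}:=\sum_{j>N,\ c_j\le L}\pi_j$. Then
\[
\frac12\min\Big\{M_{N,L},\frac1{2L}\Big\}\le b_0\,\bE_0[1\wedge S_N]\le M_{N,L}+\frac1{2L}.
\]
\end{lemma}

\begin{proof}
A path from $0$ visits all states in $\bN$ before it explodes. Hence $\bP_0(\ell_j>0)=c_1/c_j$ for $j\ge1$, whatever the boundary parameters are. In particular, a state with $c_j>L$ is visited before $\tau$ with probability at most $c_1/L$. Since $c_1=1/(2b_0)$, this gives the upper bound.

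Given $\ell_j>0$, the variable $\ell_j$ is a geometric sum of independent exponential holding times, so it is exponential. Thus $\bE_0\ell_j^2=2(c_j/c_1)(\bE_0\ell_j)^2$. Let $Z$ be the sum of finitely many $\ell_j$ with $j>N$ and $c_j\le L$. By Minkowski's inequality,
\[
\bE_0Z^2\le2(L/c_1)(\bE_0Z)^2 .
\]
Choose $s\in(0,1]$ such that $p:=s\bE_0Z=\min\{\bE_0Z,c_1/L\}$. From $1\wedge x\ge x-x^2/4$ we get
\[
\bE_0[1\wedge S_N]\ge\bE_0[1\wedge sZ]\ge p-\frac{L}{2c_1}p^2\ge\frac p2 .
\]
Letting the finite set of indices increase proves the lower bound.
\end{proof}

\begin{theorem}\label{thm:vary}
Let $X^{(n)}$ be a $Q^{(n)}$-process, where $Q^{(n)}$ is any birth-death matrix, and let $X$ be a $Q$-process with $Q$ explosive. Let $\lambda^{(n)}$ and $\lambda\ne\delta_\partial$ be probability measures on $\Nd$. Then $\bP^{(n)}_{\lambda^{(n)}}\to\bP_\lambda$ weakly if and only if $\lambda^{(n)}\to\lambda$ pointwise and
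\begin{itemize}
\item[(i)] $a^{(n)}_k\to a_k$ and $b^{(n)}_k\to b_k$ for all $k\in\bN$;
\item[(ii)] $\pi^{(n)}_x\to\pi_x$ for all $x\in\Nd$;
\item[(iii)] $\displaystyle\sum_{j\in\bN:\ c^{(n)}_j\le L}\pi^{(n)}_j\to\sum_{j\in\bN}\pi_j$ for every finite $L>c_\infty$.
\end{itemize}
In this case the convergence is strong.
\end{theorem}

\begin{proof}
We first reformulate (ii) and (iii). Under (i) and (ii), condition (iii) says that $\lim_N\limsup_nM^{(n)}_{N,L}=0$ for every $L>c_\infty$. By Lemma~\ref{lem:tail}, this is equivalent to
\begin{equation}\label{eq:tail}
\lim_{N\to\infty}\limsup_{n\to\infty}\bE^{(n)}_0[1\wedge S_N]=0 .
\end{equation}

Fix $N\ge1$, and let $p_x:=\bP_{N+1}(\sigma_{N+1}<\infty,\ X_{\sigma_{N+1}}=x)$. Delete from $(X_t)_{t<\tau}$ the time spent outside $\{0,\dots,N\}$. By the strong Markov property, what remains is a killed Markov chain on $\{0,\dots,N\}$. Its generator $Q^N$ has the entries
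\[
Q^N_{ik}=q_{ik}+1_{\{i=N\}}b_Np_k\quad(1\le k\le N),\qquad Q^N_{i0}=-b_01_{\{i=0\}} .
\]
This chain dies in finite time, so $Q^N$ is invertible, and
\[
(\pi_0,\dots,\pi_N)\,Q^N=(-b_0,0,\dots,0),\qquad\pi_\partial=\pi_Nb_Np_\partial .
\]
Since $\pi_N>0$, these equations can be solved continuously in either direction. So, under (i), condition (ii) is equivalent to
\begin{equation}\label{eq:p}
p^{(n)}_x\to p_x\qquad\text{for all $N$ and all }x\in\{1,\dots,N,\partial\}.
\end{equation}

Suppose now that $\bP^{(n)}_{\lambda^{(n)}}\to\bP_\lambda$ weakly. Then $\lambda^{(n)}\to\lambda$. Conditioning on $\{X_0=i\}$, for some $i\in\bN$ charged by $\lambda$, gives $\bP^{(n)}_i\to\bP_i$ weakly. By Theorem~\ref{thm:general}, the convergence holds from every state, it is strong, and (i) holds.

By Lemma~\ref{lem:pi}, $\tau<\infty$ $\bP_0$-a.s. Since $N+1$ is visited before $\tau$ with positive probability, also $\sigma_{N+1}<\infty$ $\bP_{N+1}$-a.s. Thus $S_N$ under $\bP_0$, and $X_{\sigma_{N+1}}$ under $\bP_{N+1}$, are determined by $\phi_{N+1}X$ on a finite time interval. Strong convergence gives \eqref{eq:p} and $\bE^{(n)}_0[1\wedge S_N]\to\bE_0[1\wedge S_N]$. The last quantity tends to $0$ as $N\to\infty$, so \eqref{eq:tail} holds. This proves necessity.

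Conversely, assume (i), \eqref{eq:tail} and \eqref{eq:p}. Let $A_t$ be the time spent in $\{0,\dots,N\}$ up to $t$. Let $y:=y_1$ be as in \eqref{eq:y}, and define $y^N$ by $y^N(j):=0$ for $j>N$ and
\begin{align*}
y^N(j)&:=\bE_0\int_0^\tau e^{-A_t}1_{\{j\}}(X_t)dt=\big((I-Q^N)^{-1}\big)_{0j},\qquad j\le N,\\
y^N(\partial)&:=\bE_0[e^{-A_\tau};\tau<\infty,X_\tau=\partial]=y^N(N)b_Np_\partial .
\end{align*}
By (i) and \eqref{eq:p}, $y^{N,(n)}\to y^N$ for each $N$. For $t\le\tau$ we have $0\le t-A_t\le S_N$. Treating separately the states $j\le N$, the states $j>N$ and $\partial$, we find
\[
\|y-y^N\|\le3\,\bE_0[1\wedge S_N],
\]
and the same holds for each $n$. By \eqref{eq:tail}, $\|y^{(n)}-y\|\to0$.

Since $\Phi_{0\cdot}(1)=y/|y|$, the row $\Phi^{(n)}_{0\cdot}(1)$ converges to $\Phi_{0\cdot}(1)$. The other rows converge by induction, using the backward equation
\[
b_i\Phi_{i+1,j}(1)=(1+q_i)\Phi_{ij}(1)-a_i\Phi_{i-1,j}(1)-\delta_{ij}.
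\]
So \eqref{eq:A} holds. If $\lambda^{(n)}\to\lambda$ pointwise, then \eqref{eq:B} follows by Scheff\'e's lemma, and Lemma~\ref{lem:strong} gives strong convergence.
\end{proof}

\begin{remark}
The remaining case, where $Q$ is not explosive, is classical (compare \cite{X92}). Conditions (ii) and (iii) are then omitted. Indeed, (i) is necessary by Theorem~\ref{thm:general}. It is sufficient because the processes stopped at level $N$ are finite chains with convergent rates, and the limit reaches $N$ before a given time with a probability that tends to $0$ as $N\to\infty$.
\end{remark}

\begin{remark}
Condition (iii) does not follow from (i) and (ii), and it cannot be replaced by convergence of the stationary distributions. Let $\infty$ be regular for $Q$. Define $Q^{(n)}$ by $\mu^{(n)}:=\mu+\delta_n$ and $c^{(n)}_j:=c_j+L_n1_{\{j\ge n\}}$, with $L_n\ge0$. Let all processes be purely reflecting, so that $\pi^{(n)}=\mu^{(n)}$ on $\bN$. Then (i) and (ii) always hold, while (iii) holds if and only if $L_n\to\infty$. In no case do the stationary distributions converge to that of $X$.
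\end{remark}

\section{Truncation and Wang's approximation}

We return to a fixed explosive $Q$ and a non-minimal $Q$-process $X$, and consider the two schemes of \cite{L24}. \emph{Truncation} replaces $\nu$ by its restriction to $\{0,\dots,n\}$.

\emph{Wang's approximation} is defined on the paths of $X$. In each maximal interval $[a,b)$ on which $X\notin F_{n+1}$, delete the part from the first time $t\in(a,b]$ with $X_{t-}=\infty$, if there is one, up to $b$. Then close the gaps. If $A_n(t)$ is the total length deleted up to time $t$, the new path satisfies $X^{(n)}_{t-A_n(t)}=X_t$ at all undeleted times $t$. It is known (see \cite[\S7.12]{WY92} and \cite[\S6.1]{L24}) that $X^{(n)}$ is the Doob process with the unnormalized triple $(\gamma,0,\tilde\nu)$, where
\begin{equation}\label{eq:Wang}
\tilde\nu_k=\nu_k\quad(k<n),\qquad\tilde\nu_n=\frac1{s_n}\Big(\frac\beta2+\sum_{k\ge n}s_k\nu_k\Big),\qquad\tilde\nu_k=0\quad(k>n).
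\end{equation}

\subsection{Exact order of the error}

Let $\Delta^{(n)}_{N,T}$ denote the distance $\Delta_{N,T}$ between $X^{(n)}$ and $X$.

\begin{theorem}\label{thm:schemes}
Define
\[
\varepsilon_n:=\sum_{k>n}\nu_km_k\quad\text{for truncation},\qquad\varepsilon_n:=\sum_{j>n}\Big(\rho_j-\frac{\mu_js_j}{\mu_ns_n}\rho_n\Big)\quad\text{for Wang's approximation}.
\]
Then $\varepsilon_n\to0$. For each $N\ge1$ there are constants $0<C_1\le C_2<\infty$ such that, for all large $n$,
\[
C_1\varepsilon_n\le\sup_{T>0}\frac{\Delta^{(n)}_{N,T}}{1+T}\le C_2\varepsilon_n .
\]
\end{theorem}

\begin{proof}
Let $\tilde\rho$ be the vector \eqref{eq:rho} formed with the unnormalized approximating triple. We check that $\tilde\rho\le\rho$ and $|\tilde\rho|=1-\varepsilon_n$. For truncation this is clear. For Wang's approximation, \eqref{eq:Wang} gives $\tilde\rho=\rho$ on $F_{n+1}$, and $\tilde\rho_j=\rho_n\mu_js_j/(\mu_ns_n)$ for $j>n$. It then suffices to note that
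\[
\frac{\rho_j}{\mu_js_j}=\frac\beta{s_j}+2\sum_k\nu_k\min\{1,s_k/s_j\}
\]
is nondecreasing in $j$. In both cases $\varepsilon_n\to0$, being bounded by the tail of a convergent series. Since $\rho^{(n)}=\tilde\rho/(1-\varepsilon_n)$, we get $\|\rho^{(n)}-\rho\|\le2\varepsilon_n$.

For Wang's approximation, $\|\rho^{(n)}-\rho\|\ge\rho^{(n)}_0-\rho_0\ge\rho_0\varepsilon_n$, and $\rho_0>0$. For truncation we may assume that $\nu_j>0$ for some $j\in\bN$, since otherwise $X^{(n)}=X$. For $n\ge j$, the identity $\nu=-\rho Q$ gives
\[
\nu_j\varepsilon_n\le\nu^{(n)}_j-\nu_j\le K_{j+1}\|\rho^{(n)}-\rho\| .
\]
Theorem~\ref{thm:rate} completes the proof.
\end{proof}

\subsection{Almost sure convergence}

The last theorem answers the question in \cite[\S6.2]{L24}: Wang's construction is itself a Skorohod representation.

\begin{theorem}\label{thm:Wang}
Let $X^{(n)}$ be Wang's approximation of $X$, and let $\lambda$ be a probability measure on $\Nd$. Then, $\bP_\lambda$-a.s., there are increasing homeomorphisms $\Lambda_n$ of $[0,\infty)$ such that
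\[
\sup_{t\ge0}r\big(X^{(n)}_{\Lambda_n(t)},X_t\big)\le\frac1{n+2},\qquad\lim_{n\to\infty}\sup_{t\le T}|\Lambda_n(t)-t|=0\quad\text{for all }T.
\]
In particular, $X^{(n)}\to X$ almost surely in the Skorohod topology. If $X$ is a Feller $Q$-process, then almost surely on $\{X_0\ne\partial\}$ this convergence is not locally uniform.
\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{thm:vary}, $F_1=\{0,\partial\}$ is reached a.s.\ from every state. Hence $X$ spends an infinite total time in $F_1$.

Let $0=t_0<t_1<\cdots$ consist of $0$ and the jump times of the step function $\phi_{n+1}X$. Each sojourn outside $F_{n+1}$ is bounded. It begins with a holding interval at $X_0$ or at $n+1$, which is not deleted. Therefore the numbers $t_l-A_n(t_l)$ increase strictly, and they tend to infinity unless the sequence ends with absorption at $\partial$.

Let $\Lambda_n(t_l):=t_l-A_n(t_l)$, interpolate linearly, and use slope $1$ after absorption. Then $\Lambda_n$ is a homeomorphism and $\phi_{n+1}X^{(n)}_{\Lambda_n(t)}=\phi_{n+1}X_t$ for all $t$. This gives the first estimate.

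The function $t-\Lambda_n(t)$ is nondecreasing, and it equals $A_n(t)$ whenever $X_t\in F_{n+1}$. Almost surely $X_T\in\Nd$ for every integer $T$, and $X$ spends zero time at $\infty$. So, for large $n$,
\[
\sup_{t\le T}|\Lambda_n(t)-t|=A_n(T)\le\int_0^T1_{\{X_t\notin F_{n+1}\}}dt\longrightarrow0 .
\]

Finally, let $X$ be a Feller process with $X_0\in\bN$. The hitting times of the high levels increase to $\eta<\infty$, so quasi-left continuity gives $X_\eta=\infty$ a.s. Let $S<\infty$ be the first entrance time into $F_1$ after $\eta$. For every $n$ we have $A_n(\eta)=0<A_n(S)$, so $t:=S-A_n(S)$ lies in $[\eta,S)$. At this time $X^{(n)}_t=X_S\in F_1$, while $X_t\notin F_1$. Hence $\sup_{t\le S}r(X^{(n)}_t,X_t)\ge1/2$ for all $n$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:fixed}, a different coupling of the same laws does converge locally uniformly. One cannot go further and obtain convergence in total variation of the untruncated paths. From a starting point in $\bN$, the event $\{X_\eta=\infty\}$ has probability $1$ for a Feller $Q$-process and probability $0$ for every Doob process.
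\end{remark}

\end{document}
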